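\documentclass[11pt,reqno]{amsart}

\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}

\title[A Short Proof of the Multiplicative Thom-Sebastiani Property]{A Short Proof of the Multiplicative Thom-Sebastiani Property for Bernstein-Sato Polynomials of Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu and Zuo recently showed that $b_{IJ}(s)=b_I(s)b_J(s)$ for non-zero ideals $I$ and $J$ in disjoint sets of variables. We give a short proof in which each of the two divisibilities comes from a substitution of variables in a functional equation.
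\end{abstract}

\maketitle

\parskip=.3em

\section{Introduction}\label{s1}

Let $\CC[\bm x]=\CC[x_1,\dots,x_m]$, and let $\DD_{\bm x}=\CC\langle\bm x,\partial_{\bm x}\rangle$ be its Weyl algebra. We use the same notation for other lists of variables. Bernstein \cite{Ber} showed that every non-zero $f\in\CC[\bm x]$ satisfies a relation
\begin{align*}
c(s)f^s\in\DD_{\bm x}[s]\cdot f^{s+1}
\end{align*}
with $0\ne c(s)\in\CC[s]$. The monic generator of the ideal of all such $c(s)$ is the Bernstein-Sato polynomial $b_f(s)$. Its roots determine both the eigenvalues of the Milnor monodromy and the log canonical threshold of $f$, see \cite{Mal}, \cite{Kol}.

Budur, Musta\c{t}\u{a}, and Saito \cite{BMS} extended this invariant to an ideal $I\subset\CC[\bm x]$ with non-zero generators $f_1,\dots,f_r$. Write $\bm s=(s_1,\dots,s_r)$, $|\bm s|=s_1+\dots+s_r$, and $\bm f^{\bm s}=f_1^{s_1}\cdots f_r^{s_r}$. The polynomials $c(s)$ for which
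\begin{equation}\label{def}
c(|\bm s|)\bm f^{\bm s}\in\sum_{\bm\gamma\in\ZZ^r,\,|\bm\gamma|=1}\DD_{\bm x}[\bm s]\cdot\bigg(\prod_{\gamma_i<0}\binom{s_i}{-\gamma_i}\bigg)\bm f^{\bm s+\bm\gamma}
\end{equation}
form a non-zero ideal that depends only on $I$. Its monic generator is the Bernstein-Sato polynomial $b_I(s)$.

Let $\bm y=(y_1,\dots,y_n)$ be a second set of variables. Questions of Budur \cite{Bud} and Popa \cite{Pop} led to the formula $b_{fg}(s)=b_f(s)b_g(s)$ for non-zero $f\in\CC[\bm x]$ and $g\in\CC[\bm y]$, which is due to Shi and Zuo \cite{SZ} and, independently, to Lee \cite{Lee}. Shi and Zuo asked for the analogous formula for ideals. They obtained it when one of the ideals is principal, and up to multiplicities of roots when both are monomial. The general case was settled by Xu and Zuo.

\begin{thm}[\cite{XZ}]\label{main}
If $I\subset\CC[\bm x]$ and $J\subset\CC[\bm y]$ are non-zero ideals, then their product $IJ\subset\CC[\bm x,\bm y]$ satisfies
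\begin{align*}
b_{IJ}(s)=b_I(s)b_J(s).
\end{align*}
\end{thm}

The proof in \cite{XZ} compares both sides with an auxiliary polynomial $b_{I,J}(s)$. The comparison with $b_{IJ}(s)$ requires a combinatorial analysis of the binomial coefficients in \eqref{def} in each direction.

The purpose of this paper is to give a simpler proof. Choose non-zero generators $f_1,\dots,f_r$ of $I$ and $g_1,\dots,g_{r'}$ of $J$. Following Musta\c{t}\u{a} \cite{Mus}, we attach to $I$, $J$, and $IJ$ the polynomials
\begin{equation}\label{FGH}
F=\sum_i f_iu_i,\qquad G=\sum_j g_jv_j,\qquad H=\sum_{i,j}f_ig_jw_{ij},
\end{equation}
where $u_i$, $v_j$, and $w_{ij}$ are new variables. Our observation is that functional equations can be transported along the substitutions
\begin{align*}
u_i&\mapsto\textstyle\sum_j g_jw_{ij},&&\text{which sends $F$ to $H$},\\
w_{ij}&\mapsto u_iv_j,&&\text{which sends $H$ to $FG$}.
\end{align*}
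The first, together with its analogue for $G$, gives $b_{IJ}(s)\mid b_I(s)b_J(s)$. The second gives the converse. Beyond the definitions above, the only result on Bernstein-Sato polynomials that we quote is Kashiwara's theorem on the roots of $b_f(s)$. In particular, the principal case is not assumed.

\begin{remark}
Three ingredients come from earlier work. Proposition \ref{criterion} is a variant of Musta\c{t}\u{a}'s formula $b_F(s)=(s+1)b_I(s)$, and we prove it by his comparison of coefficients \cite{Mus}. That method is also applied to $FG$ in \cite[Section 5]{XZ}, to compute $b_{I,J}(s)$. The use of tensor products of free $\CC[s]$-modules in Section \ref{s4} comes from \cite{SZ} and \cite{Lee}; Lemma \ref{form} starts from a freeness observation in \cite{Lee} and replaces the Smith normal form computation there. Finally, the idea of allowing denominators $s-l$ with $l\in\ZZ_{\ge0}$, and removing them by the negativity of the roots, is taken from \cite{XZ}, see also Remark \ref{sigma}.
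\end{remark}

Section \ref{s2} rewrites \eqref{def} in terms of $F$. The two divisibilities are proved in Sections \ref{s3} and \ref{s4}.

\section{Bernstein-Sato polynomials}\label{s2}

This section concerns a single polynomial or ideal. We begin with the result that we quote.

\begin{thm}[Kashiwara \cite{Kas}]\label{kashiwara}
For a non-constant polynomial $h$, every root of $b_h(s)$ lies in $\mathbb{Q}_{<0}$.
\end{thm}

For a non-zero element $h$ of a polynomial ring $R$ over $\CC$, put
\begin{align*}
A_h=R[h^{-1}][s]\,h^s.
\end{align*}
Here $h^s$ is a free generator, $h^{s+k}$ means $h^kh^s$, and a partial derivative $\partial$ acts by
\begin{equation}\label{action}
\partial\cdot(ah^s)=\big(\partial(a)+sa\,\partial(h)h^{-1}\big)h^s.
\end{equation}

\begin{lemma}\label{subst}
Let $\theta:\CC[\bm z,\bm t]\to\CC[\bm z,\bm t']$ be a $\CC[\bm z]$-algebra homomorphism that sends every $t_i$ into $\CC[\bm t']$. If $\theta(h)\ne0$, then $ah^s\mapsto\theta(a)\theta(h)^s$ defines a $\DD_{\bm z}[s]$-linear map $A_h\to A_{\theta(h)}$.
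\end{lemma}

\begin{proof}
The map $\theta$ extends to the localizations and commutes with each $\partial_{z_i}$, so it respects \eqref{action}.
\end{proof}

Now let $F\in\CC[\bm x,\bm u]$ be as in \eqref{FGH}. We write $(s)_k=s(s-1)\cdots(s-k+1)$, with $(s)_0=1$, and $(\bm s)_{\bm\alpha}=\prod_i(s_i)_{\alpha_i}$. Since $F$ is linear in $\bm u$, we have
\begin{equation}\label{chain}
\partial_{\bm u}^{\bm\delta}\cdot F^s=(s)_{|\bm\delta|}\,\bm f^{\bm\delta}F^{s-|\bm\delta|}\qquad\text{for all }\bm\delta\in\ZZ_{\ge0}^r.
\end{equation}
Call a pair of multi-indices $\bm\alpha,\bm\beta\in\ZZ_{\ge0}^r$ \emph{admissible} if $|\bm\beta|=|\bm\alpha|+1$. Let $M_F\subset A_F$ be the $\DD_{\bm x}[s]$-submodule generated by the elements
\begin{align*}
E^F_{\bm\alpha,\bm\beta}=(s)_{|\bm\alpha|}\,\bm u^{\bm\alpha}\bm f^{\bm\beta}F^{s-|\bm\alpha|},\qquad(\bm\alpha,\bm\beta)\text{ admissible}.
\end{align*}
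This definition involves no derivatives in $\bm u$, which will allow us to substitute for $\bm u$.

\begin{prop}[cf.\ \cite{Mus}]\label{criterion}
For $c(s)\in\CC[s]$, the following are equivalent.
\begin{enumerate}
\item[(a)] $b_I(s)\mid c(s)$.
\item[(b)] $c(s)F^s\in M_F$.
\item[(c)] $c(s)F^s\in\sum_i\DD_{\bm x,\bm u}[s]\cdot f_iF^s$.
\end{enumerate}
\end{prop}

\begin{proof}
(a)$\Leftrightarrow$(b). For fixed $\bm\gamma$, the polynomials $(\bm s)_{\bm\alpha}$ with $\bm\alpha$ and $\bm\beta=\bm\alpha+\bm\gamma$ in $\ZZ_{\ge0}^r$ form a $\CC$-basis of the ideal of $\CC[\bm s]$ generated by $\prod_{\gamma_i<0}\binom{s_i}{-\gamma_i}$. Hence the right-hand side of \eqref{def} is generated over $\DD_{\bm x}$, and so also over $\DD_{\bm x}[\,|\bm s|\,]$, by the elements $(\bm s)_{\bm\alpha}\bm f^{\bm s+\bm\beta-\bm\alpha}$ with $(\bm\alpha,\bm\beta)$ admissible. Thus (a) and (b) say, respectively, that the equations
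\begin{align}
c(|\bm s|)\bm f^{\bm s}&=\sum P_{\bm\alpha,\bm\beta}(|\bm s|)\cdot(\bm s)_{\bm\alpha}\bm f^{\bm s+\bm\beta-\bm\alpha},\label{many}\\
c(s)F^s&=\sum P_{\bm\alpha,\bm\beta}(s)\cdot E^F_{\bm\alpha,\bm\beta}\label{one}
\end{align}
can be solved with finitely many $P_{\bm\alpha,\bm\beta}\in\DD_{\bm x}[s]$ indexed by admissible pairs.

These two equations have the same solutions. Indeed, for $l\in\ZZ_{\ge0}$ we have
\begin{align*}
F^l=\sum_{|\bm a|=l}\frac{l!}{\bm a!}\,\bm u^{\bm a}\bm f^{\bm a},\qquad
E^F_{\bm\alpha,\bm\beta}\big|_{s=l}=\sum_{|\bm a|=l}\frac{l!}{\bm a!}\,\bm u^{\bm a}\,(\bm a)_{\bm\alpha}\bm f^{\bm a+\bm\beta-\bm\alpha},
\end{align*}
where $\bm a\in\ZZ_{\ge0}^r$, and the second identity is obtained by applying $\bm f^{\bm\beta-\bm\alpha}\bm u^{\bm\alpha}\partial_{\bm u}^{\bm\alpha}$ to the first. So the coefficient of $\bm u^{\bm a}$ in \eqref{one} at $s=l$ is $l!/\bm a!$ times \eqref{many} at $\bm s=\bm a$. After division by $\bm f^{\bm s}$ and $F^s$, the two equations are polynomial in $\bm s$ and in $s$, so each holds if and only if it holds at all non-negative integer points.

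(b)$\Leftrightarrow$(c). By \eqref{chain}, the module in (c) is generated over $\DD_{\bm x}[s]$ by the elements
\begin{align*}
\bm u^{\bm\alpha}\partial_{\bm u}^{\bm\delta}\cdot f_iF^s=(s)_{|\bm\delta|}\,\bm u^{\bm\alpha}f_i\bm f^{\bm\delta}F^{s-|\bm\delta|}.
\end{align*}
Grade $A_F$ by the degree in $\bm u$, with $F^{s-k}$ in degree $-k$. The action of $\DD_{\bm x}[s]$ preserves degrees. The generator above has degree $|\bm\alpha|-|\bm\delta|$, and those of degree zero are exactly the $E^F_{\bm\alpha,\bm\beta}$. Therefore $M_F$ is the degree zero part of the module in (c). Since $c(s)F^s$ has degree zero, the equivalence follows.
\end{proof}

\begin{cor}\label{negative}
Every root of $b_I(s)$ is negative.
\end{cor}

\begin{proof}
Since $F^{s+1}=\sum_iu_if_iF^s$, the polynomial $b_F(s)$ satisfies (c). Hence $b_I(s)\mid b_F(s)$, and Theorem \ref{kashiwara} applies.
\end{proof}

We shall also use this notation and these results for $J$ and $G$, and for $IJ$ and $H$. In the latter case the generators are the $f_ig_j$, the multi-indices are $r\times r'$ matrices, and $\DD_{\bm x,\bm y}$ takes the place of $\DD_{\bm x}$.

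\section{Proof of $b_{IJ}(s)\mid b_I(s)b_J(s)$}\label{s3}

We move the functional equations of $I$ and $J$ into $A_H$ and compose them there.

\begin{prop}\label{upper}
The polynomial $b_{IJ}(s)$ divides $b_I(s)b_J(s)$.
\end{prop}

\begin{proof}
By Lemma \ref{subst}, the substitution $u_i\mapsto\sum_jg_jw_{ij}$ gives a $\DD_{\bm x}[s]$-linear map $A_F\to A_H$ with $F^s\mapsto H^s$. If $|\bm\alpha|=k$ and $|\bm\beta|=k+1$, then it sends $E^F_{\bm\alpha,\bm\beta}$ to a $\CC[\bm w]$-linear combination of elements of the form
\begin{align*}
(s)_k\,g_{j_1}\cdots g_{j_k}\,f_{i_0}f_{i_1}\cdots f_{i_k}H^{s-k}=\partial_{w_{i_1j_1}}\cdots\partial_{w_{i_kj_k}}\cdot f_{i_0}H^s,
\end{align*}
where the equality is \eqref{chain} for $H$. Applying this map to the relation $b_I(s)F^s\in M_F$ of Proposition \ref{criterion}, we obtain
\begin{align*}
b_I(s)H^s=\sum_iP_i\cdot f_iH^s\qquad\text{with }P_i\in\DD_{\bm x,\bm w}[s].
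\end{align*}
By symmetry,
\begin{align*}
b_J(s)H^s=\sum_jQ_j\cdot g_jH^s\qquad\text{with }Q_j\in\DD_{\bm y,\bm w}[s].
\end{align*}
Each $Q_j$ commutes with each $f_i\in\CC[\bm x]$, so
\begin{align*}
b_I(s)b_J(s)H^s=\sum_iP_i\cdot f_i\,b_J(s)H^s=\sum_{i,j}P_iQ_j\cdot f_ig_jH^s.
\end{align*}
This is condition (c) of Proposition \ref{criterion} for the ideal $IJ$.
\end{proof}

\section{Proof of $b_I(s)b_J(s)\mid b_{IJ}(s)$}\label{s4}

We restrict the functional equation of $IJ$ to the matrices $w_{ij}=u_iv_j$. The following linear form then turns it into a formula for the quotient of $b_{IJ}(s)$ by $b_I(s)b_J(s)$.

\begin{lemma}\label{form}
There is a $\CC[s]$-linear map $\varphi_F:A_F\to\CC(s)$ such that
\begin{align*}
\varphi_F(M_F)\subset\CC[s]\qquad\text{and}\qquad\varphi_F(F^s)=\frac{1}{b_I(s)}.
\end{align*}
\end{lemma}

\begin{proof}
By Proposition \ref{criterion}, we have $M_F\cap\CC[s]F^s=\CC[s]b_I(s)F^s$. Hence $M_F/\CC[s]b_I(s)F^s$ embeds in the free $\CC[s]$-module
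\begin{align*}
A_F/\CC[s]F^s\cong\big(\CC[\bm x,\bm u,F^{-1}]/\CC\big)\otimes_{\CC}\CC[s],
\end{align*}
and is therefore free, because $\CC[s]$ is a principal ideal domain. So $\CC[s]b_I(s)F^s$ is a direct summand of $M_F$, and some $\CC[s]$-linear map $M_F\to\CC[s]$ sends $b_I(s)F^s$ to $1$. Tensor this map with $\CC(s)$, extend it to a linear form on the vector space $A_F\otimes_{\CC[s]}\CC(s)$, and restrict to $A_F$.
\end{proof}

\begin{prop}\label{lower}
The polynomial $b_I(s)b_J(s)$ divides $b_{IJ}(s)$.
\end{prop}

\begin{proof}
Since $F$ and $G$ have no variable in common, we have $A_{FG}=A_F\otimes_{\CC[s]}A_G$, with $\DD_{\bm x}$ acting on the first factor and $\DD_{\bm y}$ on the second. By Lemma \ref{subst}, the substitution $w_{ij}\mapsto u_iv_j$ gives a $\DD_{\bm x,\bm y}[s]$-linear map
\begin{align*}
\theta:A_H\to A_F\otimes_{\CC[s]}A_G,\qquad\theta(H^s)=F^s\otimes G^s.
\end{align*}
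Let $(K,L)$ be an admissible pair of matrices, and put $k=|K|$. The vectors of row sums of $K$ and $L$ form an admissible pair $(\bm\alpha,\bm\beta)$, and the vectors of column sums form an admissible pair $(\bm\alpha',\bm\beta')$, with $|\bm\alpha|=|\bm\alpha'|=k$. We have $\theta(E^H_{K,L})=(s)_k\,\bm u^{\bm\alpha}\bm v^{\bm\alpha'}\bm f^{\bm\beta}\bm g^{\bm\beta'}(FG)^{s-k}$, and hence
\begin{equation}\label{segre}
(s)_k\,\theta(E^H_{K,L})=E^F_{\bm\alpha,\bm\beta}\otimes E^G_{\bm\alpha',\bm\beta'}.
\end{equation}

Choose $\varphi_F$ and $\varphi_G$ as in Lemma \ref{form}, and let $\Phi:A_H\to\CC(s)$ be $\theta$ followed by $a\otimes a'\mapsto\varphi_F(a)\varphi_G(a')$. For $P\in\DD_{\bm x}[s]$ and $Q\in\DD_{\bm y}[s]$, the identity \eqref{segre} gives
\begin{align*}
(s)_k\,\Phi(PQ\cdot E^H_{K,L})=\varphi_F(P\cdot E^F_{\bm\alpha,\bm\beta})\,\varphi_G(Q\cdot E^G_{\bm\alpha',\bm\beta'})\in\CC[s].
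\end{align*}
By Proposition \ref{criterion}, the element $b_{IJ}(s)H^s$ lies in $M_H$, so it is a finite sum of such terms $PQ\cdot E^H_{K,L}$. It follows that all poles of the rational function
\begin{align*}
\Phi\big(b_{IJ}(s)H^s\big)=\frac{b_{IJ}(s)}{b_I(s)b_J(s)}
\end{align*}
in $\CC$ are non-negative integers. By Corollary \ref{negative}, its denominator vanishes at no such point. Hence it is a polynomial.
\end{proof}

Propositions \ref{upper} and \ref{lower} prove Theorem \ref{main}, since both of its sides are monic.

\begin{remark}\label{sigma}
In \cite[Section 4]{XZ}, Xu and Zuo define a map $\sigma$ by a formula on a basis of falling factorials, and then verify by computation that it is compatible with the functional equations. Under the correspondence between \eqref{many} and \eqref{one}, their formula becomes \eqref{segre}. In this sense $\sigma$ is the restriction to matrices of rank at most one, and its compatibility is the chain rule.
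\end{remark}

\end{document}
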